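\documentclass[11pt,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\numberwithin{equation}{section}
\newcommand{\nn}{\nonumber}
\newcommand{\ee}{{\bf e}}

\begin{document}

\title{K\"ahler-stable neutrino predictions, dark matter, and muon $g-2$\\ in a minimal modular $A_4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular $A_4$ radiative seesaw model of Hutauruk, Kang, Kim and Okada needs eleven real flavor parameters in the neutrino sector to accommodate dark matter (DM). Like most modular models, it also assumes a minimal K\"ahler potential.
We remove both drawbacks with the same fields and a new charge assignment.
For heavy singlet fermions, the one-loop neutrino mass matrix has five real parameters and satisfies $m_{ee}=m_{e\mu}=0$ independently of the modulus.
We prove that these four real conditions survive arbitrary lepton K\"ahler metrics, up to explicit errors proportional to $m_e/m_\mu$ and $m_\mu/m_\tau$.
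We also prove that this is optimal. No realistic model with unconstrained metrics can keep more than four conditions on the Majorana mass matrix, and no other set of four is possible.
Kinetic corrections of $50\%$ still give the normal hierarchy, $\sum m_i\simeq64$--$68$ meV and $\langle m_{ee}\rangle<0.07$ meV.
The superpotential of the vector-like lepton conserves lepton flavor. We bound the flavor violation caused by kinetic mixing and estimate the muon $g-2$ and the DM relic density.
\end{abstract}

\maketitle

\section{Introduction}

Radiative seesaw models tie the neutrino masses to dark matter (DM)~\cite{scoto}. Their new particles also contribute to the muon anomalous magnetic moment (muon $g-2$) and to lepton flavor violations (LFVs).
Both contributions are now tightly limited: $\Delta a_\mu=(38\pm63)\times10^{-11}$~\cite{WP25} and ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG}.
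A flavor symmetry for such a model should give large neutrino mixing and almost no charged-lepton flavor change.

Modular symmetry~\cite{Feruglio} has often been used for this purpose~\cite{NO,modscoto}.
Our starting point is the supersymmetric $A_4$ model of Hutauruk, Kang, Kim and Okada~\cite{HKKO}.
In its minimal version the singlet fermions have weight $k_N=1$, and the authors' scan found no suitable DM candidate.
They therefore moved to $k_N=3$, which adds three complex parameters.
Both versions allow a chirally enhanced $\tau\to\mu\gamma$ amplitude.

There is also a more general difficulty. Modular symmetry does not fix the K\"ahler potential, and the allowed kinetic terms usually have more parameters than the model has predictions~\cite{CRR}.
The most economical fits~\cite{DLY} and the holomorphic observables of Ref.~\cite{CLLMR} assume that these terms are absent.
They can be restricted by enlarging the flavor group~\cite{eclectic}, and order-of-magnitude scaling laws survive them near a fixed point~\cite{universal}.
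We ask instead which \emph{equalities} among neutrino observables survive when the kinetic terms are left free, and whether a minimal model can produce them.

In this paper we answer both questions.
We construct a $k_N=1$ model with the fields of Ref.~\cite{HKKO}, a scalar DM candidate and the texture $m_{ee}=m_{e\mu}=0$, known as $A_1$.
We bound the violation of this texture for arbitrary K\"ahler metrics, without expanding in the metrics.
We then list all the relations that are stable in this sense, and find that $A_1$ is the unique strongest one allowed by the data.

Several ingredients are known.
The texture $A_1$ and its phenomenology go back to Refs.~\cite{FGM,FXZ}. It is one of the two two-zero textures still allowed by oscillation and cosmological data~\cite{KMNO}.
Two-zero textures have been derived from modular symmetry with minimal kinetic terms~\cite{modzero}, including in a three-loop model~\cite{NOO}, and from a gauged $U(1)$ in a one-loop model~\cite{HW}.
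The work closest to our treatment of the metrics is Ref.~\cite{EI}; see also Ref.~\cite{KPRVV}. It shows that canonical normalization of hierarchical fermions is triangular, up to rotations of the order of mass ratios.
To our knowledge, the stability bounds for $A_1$, its optimality, and the model below are new.

The plan is the following.
Sec.~\ref{sec:model} defines the model, derives the neutrino mass matrix, and proves its stability and optimality.
Sec.~\ref{sec:dm} treats the muon $g-2$, LFVs and DM.
Sec.~\ref{sec:ana} compares the predictions with data, and Sec.~\ref{sec:con} concludes.
The Appendix collects the modular forms.
All numbers come from evaluating closed formulas; no parameter scan is used.

\section{Model setup}\label{sec:model}

\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c||c|c|c|c|}\hline\hline
 & $L_e$ & $L_\mu$ & $L_\tau$ & $\bar e$ & $\bar\mu$ & $\bar\tau$ & $E$ & $\bar E$ & $N$ & $H_{u,d}$ & $\eta_u$ & $\eta_d$ & $\chi$\\\hline
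$SU(2)_L$ & $\bm2$&$\bm2$&$\bm2$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm1$&$\bm2$&$\bm2$&$\bm2$&$\bm1$\\\hline
$U(1)_Y$ & $-\frac12$&$-\frac12$&$-\frac12$&$1$&$1$&$1$&$-1$&$1$&$0$&$\pm\frac12$&$\frac12$&$-\frac12$&$0$\\\hline
$A_4$ & $1'$&$1$&$1'$&$1''$&$1$&$1''$&$1\,(1')$&$1\,(1'')$&$3$&$1$&$1$&$1$&$1$\\\hline
$k$ & $0$&$-2$&$-2$&$0$&$2$&$2$&$-5$&$5$&$1$&$0$&$3$&$-3$&$3$\\\hline
\end{tabular}
\caption{Chiral superfields and their charges. Each field transforms with the factor $(c\tau+d)^{-k}$. The $A_4$ charges of $E,\bar E$ refer to the case $\ell=\mu$ (in parentheses, $\ell=\tau$).}
\label{tab:fields}
\end{table}

The fields are listed in Table~\ref{tab:fields}.
Beyond the minimal supersymmetric Standard Model, there are a vector-like lepton $(E,\bar E)$, three singlets $N$, two inert doublets $\eta_{u,d}$ and an inert singlet $\chi$.
We impose matter parity, under which the first nine entries of the table are odd.
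The element $-1\in SL(2,\mathbb Z)$ fixes $\tau$ and acts as $(-1)^k$. All new fields are odd under it, so the lightest one is stable, as in Ref.~\cite{NO}.

The coefficient of an operator is a modular form whose weight is the sum of the $k$'s.
The only singlet form of weight at most two is the constant, and there is exactly one triplet at each of the weights two and four.
The most general renormalizable superpotential for these fields is therefore
\begin{align}
W={}&y_e\bar eH_dL_e+y_\mu\bar\mu H_dL_\mu+y_\tau\bar\tau H_dL_\tau
+y_E\,\bar\ell E\chi+h\,\bar E\eta_dL_\ell+M_E\bar EE\nn\\
&+\left[g_e(Y^{(4)}_3N)_{1''}L_e+g_\mu(Y^{(2)}_3N)_{1}L_\mu+g_\tau(Y^{(2)}_3N)_{1''}L_\tau\right]\eta_u+\tfrac12M_0\,N^T{\cal M}N\nn\\
&+\mu_HH_uH_d+\mu_\eta\eta_u\eta_d+\lambda_uH_u\eta_d\chi+E_6(\tau)\left(\mu_\chi\chi^2+\lambda_dH_d\eta_u\chi\right),
\label{W}
\end{align}
with ${\cal M}$ given below.
In the first line, an operator that mixes $e$ with another flavor would need a singlet form of weight $\pm2$. One that mixes $\mu$ with $\tau$ would need a nontrivial singlet of weight zero.
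Hence $E$ couples to the single flavor $\ell$, and the second coupling $y_E'$ of Ref.~\cite{HKKO} is absent.
The tree-level operator $L_\alpha L_\beta H_uH_u$ is forbidden as well, since it needs a negative weight or a nontrivial singlet of weight zero.

We take $N$ to be much heavier than all other fields and all soft masses, and we compute the neutrino masses at one loop.
As in Ref.~\cite{HKKO}, slepton and gaugino loops are neglected.

\subsection{Neutral fermions}

Write $Y^{(2)}_3=(y_1,y_2,y_3)$ and $Y^{(4)}_3=(z_1,z_2,z_3)$, and define
\begin{equation}
a_0=\begin{pmatrix}y_1\\y_3\\y_2\end{pmatrix},\quad
a_1=\begin{pmatrix}y_2\\y_1\\y_3\end{pmatrix},\quad
a_2=\begin{pmatrix}y_3\\y_2\\y_1\end{pmatrix},\quad
{\cal M}=\begin{pmatrix}2y_1&-y_3&-y_2\\-y_3&2y_2&-y_1\\-y_2&-y_1&2y_3\end{pmatrix}.
\end{equation}
Let $b_r$ be $a_r$ with $y_i\to z_i$.
The Yukawa term is $N^TYL\,\eta_u$, where $Y$ has the columns $(g_eb_2,\,g_\mu a_0,\,g_\tau a_2)$.
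Since $\det{\cal M}=-2E_6$, all three $N$ are massive unless $\tau$ is equivalent to $i$. We exclude this point.

Expand the neutral inert scalar in real mass eigenstates, $\eta_u^0=\sum_ac_a\phi_a$, with masses $m_a$.
In the mass basis of $N$, the usual loop~\cite{scoto} gives
\begin{equation}
m_{\alpha\beta}=\sum_k\frac{Y_{k\alpha}Y_{k\beta}M_k}{16\pi^2}\sum_a\frac{c_a^2m_a^2}{m_a^2-M_k^2}\ln\frac{m_a^2}{M_k^2}.
\end{equation}
The tree-level potential has no $(\eta_u^0)^2$ mass term, so $\sum_ac_a^2m_a^2=0$.
The dependence on $\ln M_k$ then cancels at leading order in $1/M_k$, and
\begin{equation}
m=\kappa\,C,\qquad C=Y^T{\cal M}^{-1}Y,\qquad
\kappa=-\frac{1}{16\pi^2M_0}\sum_ac_a^2m_a^2\ln m_a^2 .
\label{kappa}
\end{equation}
The omitted terms, and the loop with the scalar partner of $N$, fall as $1/M_k^3$ up to logarithms.
The factor $\kappa$ is generated when $\eta_u^0$ mixes with $\chi$ and the two real components of $\chi$ are split.
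The inert spectrum enters only through $\kappa$, so the neutrino mixing places no condition on which scalar is the lightest.

The matrix $C$ can be found exactly.
Let $\Pi$ exchange the second and third components of a vector, and let $Z=y_3^2+2y_1y_2$.
With indices taken modulo three, the formulas of the Appendix give
\begin{gather}
{\cal M}\Pi a_0=2b_0,\qquad {\cal M}\Pi a_1=-b_1,\qquad {\cal M}\Pi a_2=-b_2,\qquad
E_6a_r=E_4b_r+Zb_{r-1},\label{id1}\\
a_r^T\Pi a_s=(E_4,\,Z,\,0),\qquad a_r^T\Pi b_s=(E_6,\,0,\,0)\qquad\text{for } r+s=(0,1,2).\label{id2}
\end{gather}
Eq.~(\ref{id1}) implies
\begin{equation}
{\cal M}^{-1}b_2=-\Pi a_2,\quad
{\cal M}^{-1}a_0=\frac{\Pi(E_4a_0-2Za_2)}{2E_6},\quad
{\cal M}^{-1}a_2=-\frac{\Pi(E_4a_2+Za_1)}{E_6}.
\end{equation}
Contracting these by Eq.~(\ref{id2}), we find
\begin{equation}
C=G\begin{pmatrix}0&0&-Z\\0&E_4^2/(2E_6)&-Z^2/E_6\\-Z&-Z^2/E_6&-2E_4Z/E_6\end{pmatrix}G,
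\qquad G={\rm diag}(g_e,g_\mu,g_\tau).
\label{C}
\end{equation}
This is the texture $A_1$ for every $\tau$.

For diagonal kinetic terms, the field normalizations and $\kappa$ can be absorbed in the $g_\alpha$, whose phases are unphysical.
Five real parameters remain, compared with eleven in the $k_N=3$ model of Ref.~\cite{HKKO}.
The modulus is determined by an invariant of the type studied in Ref.~\cite{CLLMR}:
\begin{equation}
J\equiv\frac{m_{\mu\mu}m_{\tau\tau}}{m_{\mu\tau}^2}=-\frac{E_4^3}{Z^3}=\frac{j(\tau)}{1728}.
\label{J}
\end{equation}
Conversely, take any $A_1$ matrix whose four other entries are nonzero and for which $J\ne1$.
Klein's function $j$ takes each complex value once on the fundamental domain, so Eq.~(\ref{J}) fixes $\tau$.
Then $m_{\mu\mu}$, $m_{\mu\tau}$ and $m_{e\tau}$ fix $g_\mu$, $g_\tau$ and $g_e$ in turn.
The model thus reproduces every such matrix.

\subsection{General kinetic terms}\label{sec:kahler}

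We now allow
\begin{equation}
K\supset L^\dagger K_LL+\bar\ell^{\,\dagger}K_R\,\bar\ell,
\end{equation}
where $\bar\ell=(\bar e,\bar\mu,\bar\tau)^T$ in this subsection, and $K_{L,R}$ are arbitrary positive Hermitian matrices.
They include the supersymmetric wave-function renormalization.
The metric of $N$ drops out of $Y^T{\cal M}^{-1}Y$, and the remaining metrics affect the two lepton mass matrices only by overall factors.

After an overall rescaling, the eigenvalues of $K_X$ ($X=L,R$) lie in $[1-\epsilon_X,1+\epsilon_X]$ for some $\epsilon_X<1$. We do not assume that $\epsilon_X$ is small. Define
\begin{equation}
\sin\varphi_X=\epsilon_X,\qquad
\rho^2=\frac{1+\epsilon_L}{1-\epsilon_L}\,\frac{1+\epsilon_R}{1-\epsilon_R},\qquad
r_e=\frac{m_e}{m_\mu},\qquad r_\tau=\frac{m_\mu}{m_\tau}.
\end{equation}
Let ${\cal Y}=\langle H_d^0\rangle\,{\rm diag}(y_e,y_\mu,y_\tau)$, with $0<{\cal Y}_e<{\cal Y}_\mu<{\cal Y}_\tau$.
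Write $L=PL'$ and $\bar\ell=Q\bar\ell'$, where the primed fields are canonical and have diagonal charged-lepton masses. Then
\begin{equation}
PP^\dagger=K_L^{-1},\quad QQ^\dagger=K_R^{-1},\quad
Q^T{\cal Y}P=D\equiv{\rm diag}(m_e,m_\mu,m_\tau),\quad m=\kappa P^TCP .
\label{PQ}
\end{equation}
With the coordinate vectors $\ee_\alpha$, set
\begin{equation}
p_\alpha=P^T\ee_\alpha,\quad \tilde p_\alpha=P^{-1}\ee_\alpha,\quad
q_\alpha=Q^T\ee_\alpha,\quad \tilde q_\alpha=Q^{-1}\ee_\alpha .
\end{equation}
These vectors obey
\begin{equation}
p_\alpha^T\tilde p_\beta=q_\alpha^T\tilde q_\beta=\delta_{\alpha\beta},\qquad
{\cal Y}_\alpha p_\alpha=D\tilde q_\alpha,\qquad {\cal Y}_\alpha q_\alpha=D\tilde p_\alpha .
\label{dual}
\end{equation}
The two zeros of Eq.~(\ref{C}) say that $C\ee_e=C_{e\tau}\ee_\tau$. For all metrics we therefore have
\begin{equation}
m\,\tilde p_e=\kappa C_{e\tau}\,p_\tau,\qquad p_\tau^T\tilde p_e=0 .
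\label{exact}
\end{equation}
It remains to show that $\tilde p_e$ points almost along $\ee_e$, and $p_\tau$ almost along $\ee_\tau$.

We use the angle between complex lines, $\cos\angle(x,y)=|x^\dagger y|/(\|x\|\|y\|)$, which satisfies the triangle inequality. Put
\begin{equation}
\vartheta^e_L=\angle(\tilde p_e,\ee_e),\quad \vartheta^e_R=\angle(\tilde q_e,\ee_e),\quad
\vartheta^\tau_L=\angle(p_\tau,\ee_\tau),\quad \vartheta^\tau_R=\angle(q_\tau,\ee_\tau).
\end{equation}
We claim that, for $f=e,\tau$,
\begin{gather}
\sin\vartheta^f_{L,R}\le\rho\,r_f,\label{crude}\\
\tan\vartheta_L^f\le r_f\tan(\varphi_R+\vartheta_R^f),\qquad
\tan\vartheta_R^f\le r_f\tan(\varphi_L+\vartheta_L^f).\label{sharp}
\end{gather}
Each inequality in Eq.~(\ref{sharp}) applies when the angle on its right side is below $\pi/2$.

To prove Eq.~(\ref{crude}), note that Eq.~(\ref{PQ}) gives the operator-norm bounds
\begin{equation}
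m_\tau\le\|P\|\|Q\|{\cal Y}_\tau,\qquad {\cal Y}_e\le\|P^{-1}\|\|Q^{-1}\|m_e,\qquad
\|P\|\|P^{-1}\|\|Q\|\|Q^{-1}\|\le\rho .
\end{equation}
Eq.~(\ref{dual}) gives $p_\tau=D\tilde q_\tau/{\cal Y}_\tau$ and $\tilde p_e={\cal Y}_eD^{-1}q_e$.
Their parts transverse to $\ee_\tau$ and $\ee_e$ have norms at most $m_\mu\|Q^{-1}\|/{\cal Y}_\tau$ and ${\cal Y}_e\|Q\|/m_\mu$, respectively.
Dividing by $\|p_\tau\|\ge1/\|P^{-1}\|$ and $\|\tilde p_e\|\ge1/\|P\|$ proves the claim for $L$. Exchanging $P$ and $Q$ proves it for $R$.
The same argument, applied to the electron component alone, gives
\begin{equation}
|(q_\tau)_e|\le\rho\,\frac{m_e}{m_\tau}\,\|q_\tau\| .
\label{etau}
\end{equation}

To prove Eq.~(\ref{sharp}), we use the Kantorovich inequality~\cite{HJ}: $K_{\alpha\alpha}(K^{-1})_{\alpha\alpha}\le(a+b)^2/(4ab)$ for a positive matrix with spectrum in $[a,b]$.
Here $\|\tilde q_\alpha\|^2=(K_R)_{\alpha\alpha}$, $\|q_\alpha\|^2=(K_R^{-1})_{\alpha\alpha}$ and $q_\alpha^T\tilde q_\alpha=1$.
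Hence $\angle(q_\alpha^*,\tilde q_\alpha)\le\varphi_R$, and the triangle inequality gives
\begin{equation}
\angle(\tilde q_\tau,\ee_\tau)\le\varphi_R+\vartheta_R^\tau,\qquad
\angle(q_e,\ee_e)\le\varphi_R+\vartheta_R^e .
\end{equation}
For any vector $x$,
\begin{equation}
\tan\angle(Dx,\ee_\tau)\le r_\tau\tan\angle(x,\ee_\tau),\qquad
\tan\angle(D^{-1}x,\ee_e)\le r_e\tan\angle(x,\ee_e).
\end{equation}
Taking $x=\tilde q_\tau$ and $x=q_e$ proves the first inequality of Eq.~(\ref{sharp}). The second follows by exchanging $P$ and $Q$.

We now translate the bounds into observables.
Let $U^TmU={\rm diag}(m_1,m_2,m_3)$, with $U$ in the standard parametrization. Let $m_{\max}$ be the largest mass, and $m_\beta^2=\|m\ee_e\|^2=\sum_im_i^2|U_{ei}|^2$.
Write $\ee_e=u+x$, with $u$ parallel to $\tilde p_e$ and $\|x\|=\sin\vartheta_L^e$.
Eq.~(\ref{exact}) gives $u^Tmu=0$, so $m_{ee}=2x^Tm\ee_e-x^Tmx$ and
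\begin{equation}
\langle m_{ee}\rangle\equiv|m_{ee}|\le2m_\beta\sin\vartheta_L^e+m_{\max}\sin^2\vartheta_L^e .
\label{mee}
\end{equation}
Eq.~(\ref{exact}) also shows that $m\ee_e$ lies within a distance $m_{\max}\sin\vartheta^e_L$ of the line through $p_\tau$. Thus, whenever $m_{\max}\sin\vartheta^e_L\le m_\beta$,
\begin{equation}
\arcsin\frac{\sqrt{|m_{ee}|^2+|m_{e\mu}|^2}}{m_\beta}=\angle(m\ee_e,\ee_\tau)
\le\Theta\equiv\vartheta_L^\tau+\arcsin\frac{m_{\max}\sin\vartheta_L^e}{m_\beta}.
\label{Theta}
\end{equation}
Finally, the third column $U_3$ of $U$ satisfies $|U_3^Tm\ee_e|=m_3s_{13}$ and $|U_3^T\ee_\tau|=c_{13}c_{23}$. The triangle inequality then yields the sum rule
\begin{equation}
\left|\arccos\frac{m_3s_{13}}{m_\beta}-\arccos(c_{13}c_{23})\right|\le\Theta .
\label{sumrule}
\end{equation}

Eqs.~(\ref{crude}), (\ref{sharp}) and (\ref{mee})--(\ref{sumrule}) are our stability result.
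The errors are of first order in $r_e\simeq0.0048$ and $r_\tau\simeq0.059$.
If $K_R$ is diagonal, we may set $\epsilon_R=0$ by rescaling the singlets. The errors are then of second order in $r_f$, for any fixed $K_L$.

\subsection{Classification of the stable relations}\label{sec:opt}

Consider now any model whose lepton mass matrices have the form~(\ref{PQ}), with ${\cal Y}$ and $C$ independent of $K_{L,R}$. The matrix ${\cal Y}$ need not be diagonal.
Assume that no symmetry restricts $K_{L,R}$ at the vacuum. This is the generic situation in modular models, as shown in the Appendix.
We call a relation among the entries of $m$ \emph{stable} if, for every fixed $\epsilon_{L,R}<1$, it holds up to errors that vanish with $r_e$ and $r_\tau$.

Let $T$ be any invertible upper-triangular matrix. Keep the superpotential fixed and change the metrics by
\begin{equation}
P\to PT,\qquad Q\to QS^T,\qquad S=DT^{-1}D^{-1}.
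\end{equation}
The charged-lepton mass matrix becomes $SDT=D$, so it is exactly unchanged, while
\begin{equation}
m\to T^TmT .
\label{B}
\end{equation}
The nonzero entries of $S^{\pm1}$ are $(m_\alpha/m_\beta)(T^{\mp1})_{\alpha\beta}$ with $\alpha\le\beta$, and these charged-lepton mass ratios are at most one.
The condition numbers of the new metrics are thus bounded independently of $r_e$ and $r_\tau$.
A stable relation that holds at $m$ must therefore hold on the whole orbit~(\ref{B}).

Such orbits are known in any dimension~\cite{BC}. We derive the ones we need.
The three minors
\begin{equation}
d_1=m_{ee},\qquad d_2=m_{ee}m_{\mu\mu}-m_{e\mu}^2,\qquad d_3=\det m
\end{equation}
are only rescaled by $T$, so their vanishing is a property of the orbit.

The data exclude $d_3=0$ together with $d_1=0$ or $d_2=0$.
Indeed, if $d_3=0$, exactly one state $i$ is massless. The adjugate of $m$ is then a nonzero multiple of $U_iU_i^T$, so $d_2\propto U_{\tau i}^2$. Neither $U_{\tau1}$ nor $U_{\tau3}$ vanishes for the measured angles.
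Moreover, $m_{ee}$ is then a sum of two terms that cannot cancel. Their moduli are about $2.6$ and $1.1$ meV for the normal hierarchy (NH), and $33$ and $15$ meV for the inverted hierarchy (IH).

Five patterns remain, and they are shown in Table~\ref{tab:orbits}. Each is a single orbit.
To see this, note that Eq.~(\ref{B}) allows us to rescale the flavors, and to add a multiple of an earlier row and column to a later one.
\begin{itemize}
\item If $d_1d_2\ne0$, ordinary elimination diagonalizes $m$.
\item If only $d_1$ vanishes, then $m_{e\mu}\neq0$. Adding $e$ to $\mu$ removes $m_{\mu\mu}$, and the invertible $e\mu$ block removes $m_{e\tau}$ and $m_{\mu\tau}$.
\item If only $d_2$ vanishes, we first remove $m_{e\mu}$ and $m_{e\tau}$. This leaves $m_{\mu\mu}=0$ and $m_{\mu\tau}\ne0$. Adding $\mu$ to $\tau$ removes $m_{\tau\tau}$.
\item If $d_1=d_2=0\neq d_3$, then $m_{e\mu}=0$ and $m_{e\tau}m_{\mu\mu}\ne0$. Adding $e$ to $\mu$ and to $\tau$ removes $m_{\mu\tau}$ and $m_{\tau\tau}$.
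\end{itemize}
In each case a rescaling gives the normal form in the table.

\begin{table}[t]
\begin{tabular}{|c|c|c|c|}\hline\hline
Vanishing minors & Relation & Normal form & Real conditions\\\hline
none & none & ${\rm diag}(1,1,1)$ & 0\\
$d_3$ & one massless neutrino & ${\rm diag}(1,1,0)$ & 2\\
$d_1$ & $m_{ee}=0$ & $\sigma_1\oplus1$ & 2\\
$d_2$ & $(m^{-1})_{\tau\tau}=0$ & $1\oplus\sigma_1$ & 2\\
$d_1,d_2$ & $m_{ee}=m_{e\mu}=0$ & ${\rm antidiag}(1,1,1)$ & 4\\\hline
\end{tabular}
\caption{The orbits that can contain the observed neutrino mass matrix. Here $\sigma_1$ is the first Pauli matrix.}
\label{tab:orbits}
\end{table}

We conclude that \emph{a realistic model with unconstrained lepton metrics imposes at most four stable real conditions on the neutrino mass matrix, and four only if the texture is $A_1$.}
The model of Table~\ref{tab:fields} attains this maximum.

For example, the other viable two-zero texture, $m_{ee}=m_{e\tau}=0$, is not stable, because $T$ shifts $m_{e\tau}$ by a multiple of $m_{e\mu}$.
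The NH benchmark of Ref.~\cite{HKKO} has $d_1d_3\neq0$, so it can retain at most two conditions.

\subsection{Lepton flavor violations from the singlet fermions}

The $N$--$\eta_u^\pm$ loop has the function
$\frac12\int_0^1dx\,x^2(1-x)/[xm_{\eta^\pm}^2+(1-x)M_k^2]$~\cite{HKKO,TV}, which is at most $1/(6M_k^2)$.
On its own it gives
\begin{equation}
{\rm BR}(\mu\to e\gamma)\le\frac{\alpha_{\rm em}}{192\pi G_F^2}\Big(\sum_k\frac{|Y_{ke}Y_{k\mu}|}{M_k^2}\Big)^2 .
\end{equation}
This is below $10^{-18}$ for $|Y_{k\alpha}|\le1$ and $M_k\ge10^6$ GeV.
The $N$ loops also generate off-diagonal entries in $K_L$, which do not decouple. These are covered by Sec.~\ref{sec:kahler} and by the next section.

\section{Muon anomalous magnetic moment, LFVs, and dark matter}\label{sec:dm}

\subsection{Muon $g-2$}

In the mass basis, $E$ and $\bar E$ couple to the leptons along the unit vectors $q=q_\ell/\|q_\ell\|$ and $p=p_\ell/\|p_\ell\|$. The norms are absorbed in $y_E$ and $h$.
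We write the dipole operators as $(e/4m_\mu)\,a_{\alpha\beta}\,\overline{\ell_{R\alpha}}\sigma^{\mu\nu}\ell_{L\beta}F_{\mu\nu}+{\rm h.c.}$, so that $\Delta a_\mu={\rm Re}\,a_{\mu\mu}$.
The chirality flips either inside the loop or on one of the two external legs. Hence
\begin{equation}
a_{\alpha\beta}=A\,q_\alpha p_\beta+B_R\,q_\alpha q_\beta^*\frac{m_\beta}{m_\mu}+B_L\,p_\alpha^*p_\beta\frac{m_\alpha}{m_\mu},
\label{dip}
\end{equation}
where $m_{\alpha,\beta}$ are charged-lepton masses in this section.
Expand $\chi=\sum_ac^\chi_a\phi_a$ and $\eta_d^0=\sum_ac^\eta_a\phi_a$, and let $\Delta_a=(1-x)m_a^2+xM_E^2$.
The standard one-loop formulas~\cite{Leveille} give
\begin{equation}
A=\frac{y_Eh\,m_\mu M_E}{8\pi^2}\sum_ac^\chi_ac^\eta_a\int_0^1\frac{x^2dx}{\Delta_a},\qquad
B_R=\frac{|y_E|^2m_\mu^2}{16\pi^2}\sum_a|c_a^\chi|^2\int_0^1\frac{x^2(1-x)dx}{\Delta_a},
\label{AB}
\end{equation}
with a sign convention absorbed in $h$. The coefficient $B_L$ is $B_R$ with $(y_E,c^\chi)\to(h,c^\eta)$.

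For diagonal metrics, $p$ and $q$ are parallel to $\ee_\ell$, and \emph{all off-diagonal dipoles from $E$ vanish}.
This includes the $\tau\to\mu\gamma$ amplitude that is present in Ref.~\cite{HKKO}.
For $\ell=\mu$, the term $A$ gives $\Delta a_\mu$ of either sign, with a size set by $h$. This coupling does not enter Eq.~(\ref{kappa}).

\subsection{$\mu\to e\gamma$ and $\tau\to\mu\gamma$ from kinetic mixing}

In terms of the total width $\Gamma_\beta$, the radiative decays are
\begin{equation}
{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)=\frac{\alpha_{\rm em}m_\beta^3}{16m_\mu^2\Gamma_\beta}\left(|a_{\alpha\beta}|^2+|a_{\beta\alpha}|^2\right).
\label{BR}
\end{equation}
The prefactor is $1.6\times10^{14}$ for the muon and $1.0\times10^{11}$ for the tau.
Since $p^T\tilde p_e=q^T\tilde q_e=0$, the electron components of $p$ and $q$ are at most $\sin\vartheta^e$ in modulus, where $\vartheta^e=\max(\vartheta_L^e,\vartheta_R^e)$.
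With $\hat a=|A|+B_R+B_L$, we obtain
\begin{equation}
{\rm BR}(\mu\to e\gamma)\le\frac{\alpha_{\rm em}m_\mu}{8\Gamma_\mu}\,\hat a^2\sin^2\vartheta^e .
\end{equation}
For small $\epsilon=\max(\epsilon_L,\epsilon_R)$, Eq.~(\ref{sharp}) gives $\vartheta^e\lesssim\epsilon\,r_e$.
The rate is thus suppressed by $r_e^2\simeq2\times10^{-5}$ relative to a generic misalignment of size $\epsilon$.

For $\ell=\mu$, the MEG II limit is satisfied if $\epsilon\,\hat a\lesssim4\times10^{-12}$.
A shift $\Delta a_\mu\sim4\times10^{-10}$ is therefore safe for kinetic mixing at the percent level, but not in general for larger mixing.

For $\ell=\tau$, large mixing is allowed. Taking $h=0$ and using Eq.~(\ref{etau}), we have
\begin{equation}
|a_{e\mu}|\le B_R\,\rho\frac{m_e}{m_\tau}\sin\vartheta_R^\tau,\qquad
|a_{\mu\tau}|\le B_R\frac{\sin\vartheta_R^\tau}{r_\tau},\qquad
\Delta a_\mu\le B_R\sin^2\vartheta_R^\tau .
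\label{taucase}
\end{equation}
The entries $a_{\mu e}$ and $a_{\tau\mu}$ are smaller by the factors $r_e$ and $r_\tau$.

\subsection{Dark matter}

We take $\chi$ to be the lightest odd field. It is then a lepton-portal DM candidate~\cite{portal}.
This subsection gives estimates in the usual freeze-out approximation.

Let the two real components of $\chi$ be split by $\delta m\sim1$ GeV, which is well below the freeze-out temperature.
Averaged over $\chi$ and $\chi^*$, the cross section into $\ell^+\ell^-$ is~\cite{portal}
\begin{equation}
\sigma v_{\rm rel}=b\,v_{\rm rel}^2,\qquad b=\frac{|y_E|^4m_\chi^2}{96\pi(m_\chi^2+M_E^2)^2}.
\end{equation}
The relic density is $\Omega h^2\simeq1.07\times10^9\,{\rm GeV}^{-1}x_f^2/(3bM_{\rm Pl}\sqrt{g_*})$.
With $x_f\simeq24$ and $g_*\simeq80$, the value $0.12$ requires $b\simeq1.6\times10^{-8}\,{\rm GeV}^{-2}$.
For $M_E=1.3\,m_\chi$, where coannihilation is small, this gives
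\begin{equation}
|y_E|\simeq1.08\left(\frac{m_\chi}{200\ {\rm GeV}}\right)^{1/2},\qquad
B_R\simeq1.2\times10^{-10}\,\frac{200\ {\rm GeV}}{m_\chi}.
\end{equation}

Take $m_\chi=200$ GeV and $\ell=\tau$, with $\epsilon_L=\epsilon_R=1/2$. Then $\rho=3$ and $\sin\vartheta_R^\tau<0.038$, as shown in Sec.~\ref{sec:gen}.
Eqs.~(\ref{BR}) and (\ref{taucase}) give
\begin{equation}
{\rm BR}(\mu\to e\gamma)\lesssim3\times10^{-15},\qquad {\rm BR}(\tau\to\mu\gamma)\lesssim7\times10^{-10},\qquad \Delta a_\mu\lesssim2\times10^{-13}.
\end{equation}
These agree with the data~\cite{WP25,MEG,Belle} for every pair of metrics in this range.

For $\ell=\mu$ and the same masses, Eq.~(\ref{AB}) gives $|A|\simeq2\times10^{-6}|h\theta_d|$, where $\theta_d$ is the mixing angle of $\chi$ with a heavy $\eta_d^0$.
The present central value of $\Delta a_\mu$, and also the older $25\times10^{-10}$, need only $|h\theta_d|\lesssim10^{-3}$. This is too small to affect the relic density.

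The neutrino mass scale is set by the mixing angle $\theta_u$ of $\chi$ with $\eta_u^0$.
Up to a factor of order one, Eq.~(\ref{kappa}) gives $|\kappa|M_0\sim\theta_u^2m_\chi\delta m/(16\pi^2)$.
The observed scale is reached for $\theta_u\sim10^{-2}$, $M_0\sim10^6$ GeV and $g_\mu\sim0.4$.

The splitting $\delta m$ also forbids nuclear scattering by single photon or $Z$ exchange, since these currents connect the two components of $\chi$.
Higgs exchange depends on small couplings that are not needed for the relic density.
We assume that the lightest superpartner has a negligible abundance, and we have not recast collider searches for $E$.

\section{Analysis in the lepton sector}\label{sec:ana}

To allow a direct comparison with Ref.~\cite{KMNO}, we use the NuFIT 6.0 central values for NH~\cite{nufit}:
\begin{gather}
s_{12}^2=0.308,\qquad s_{13}^2=0.02215,\qquad s_{23}^2=0.470,\nn\\
\Delta m_{21}^2=74.9\ {\rm meV}^2,\qquad \Delta m_{31}^2=2513\ {\rm meV}^2 .
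\label{input}
\end{gather}
Newer inputs~\cite{new} can be inserted in the same formulas.

\subsection{Case of diagonal metrics}

Here we recover the known consequences of $A_1$~\cite{FGM,FXZ}.
The zero $m_{ee}=0$ excludes IH.
Multiplying $m\ee_e=m_{e\tau}\ee_\tau$ by $U^T$ gives $m_i|U_{ei}|=m_\beta|U_{\tau i}|$, where $m_\beta=|m_{e\tau}|$ is again the beta-decay mass. With $t_{ij}=\tan\theta_{ij}$,
\begin{equation}
\frac{m_1}{m_3}=\frac{s_{13}}{c_{13}^2}\left|t_{12}t_{23}-s_{13}e^{i\delta}\right|,\qquad
\frac{m_2}{m_3}=\frac{s_{13}}{c_{13}^2}\left|\frac{t_{23}}{t_{12}}+s_{13}e^{i\delta}\right| .
\end{equation}
Imposing $R=\Delta m^2_{21}/\Delta m^2_{31}$ yields
\begin{equation}
\cos\delta=\frac{R\,(c_{13}^4/s_{13}^2-s_{13}^2)-t_{23}^2\,[t_{12}^{-2}-(1-R)t_{12}^2]}{2s_{13}t_{23}\,[t_{12}^{-1}+(1-R)t_{12}]} .
\label{cosd}
\end{equation}
The inputs~(\ref{input}) give $\cos\delta=-0.538$, so $\delta=122.5^\circ$ or $237.5^\circ$.
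The second solution lies within the measured range $\delta=(212^{+26}_{-41})^\circ$~\cite{nufit}.
With the other inputs fixed, a solution exists only for $\theta_{23}\le46.0^\circ$.

The model parameters follow from $H=m^\dagger m=U{\rm diag}(m_i^2)U^\dagger$.
Choosing $m_{e\tau}=m_\beta$, we have
\begin{equation}
m_{\mu\tau}=\frac{H_{e\mu}}{m_\beta},\qquad m_{\tau\tau}=\frac{H_{e\tau}}{m_\beta},\qquad
m_{\mu\mu}^*m_{\mu\tau}=H_{\mu\tau}-m_{\mu\tau}^*m_{\tau\tau}.
\end{equation}
Eqs.~(\ref{C}) and (\ref{J}) then give Table~\ref{tab:bp}.
The value of $\tau$ can be checked with the series for $j$ in the Appendix.
The three Yukawa couplings agree within a factor of two.

\begin{table}[t]
\begin{tabular}{|c|c|}\hline\hline
$\tau$ & $-0.087+1.172\,i$\\
$|g_e|:|g_\mu|:|g_\tau|$ (canonical fields) & $0.63:1:0.53$\\\hline
$J$ & $1.275+0.434\,i$\\
$(|m_{e\tau}|,|m_{\mu\mu}|,|m_{\mu\tau}|,|m_{\tau\tau}|)$ & $(10.4,\ 26.3,\ 22.9,\ 26.9)$ meV\\
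$(m_1,m_2,m_3)$ & $(5.52,\ 10.27,\ 50.43)$ meV\\
$\sum m_i$ & $66.2$ meV\\
$\delta$ & $237.5^\circ$\\
$\langle m_{ee}\rangle$ & $0$\\\hline
\end{tabular}
\caption{The point that reproduces the five inputs of Eq.~(\ref{input}) for diagonal metrics.}
\label{tab:bp}
\end{table}

\subsection{Case of general metrics}\label{sec:gen}

Take $\epsilon_L=\epsilon_R=1/2$, so that $\varphi_{L,R}=30^\circ$ and $\rho=3$.
Eq.~(\ref{crude}) gives $\vartheta^\tau_{L,R}<10.3^\circ$.
Inserting this repeatedly in Eq.~(\ref{sharp}) improves the bound to $2.89^\circ$, $2.21^\circ$ and $2.15^\circ$.
In the same way, $\sin\vartheta^e_{L,R}<2.82\times10^{-3}$.

For IH, $|m_{ee}|>0.3\,m_{\max}$, which contradicts Eq.~(\ref{mee}).
For NH, we combine Eq.~(\ref{mee}) with $|m_{ee}|\ge c_{13}^2(c_{12}^2m_1-s_{12}^2m_2)-s_{13}^2m_3$ and find $m_1<6.6$ meV.
In NH we also have $m_3/m_\beta<5.7$, so $\Theta<3.1^\circ$.
Eq.~(\ref{sumrule}) then requires $m_3^2s_{13}^2/m_\beta^2<0.573$, which bounds $m_1$ from below.
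Altogether, for the inputs~(\ref{input}) and \emph{every} such pair of metrics,
\begin{equation}
4.4<\frac{m_1}{\rm meV}<6.6,\qquad 64.4<\frac{\sum m_i}{\rm meV}<68.1,\qquad \langle m_{ee}\rangle<0.07\ {\rm meV}.
\end{equation}
The sum satisfies the NH bound of $113$ meV used in Ref.~\cite{KMNO}. It lies just above the $95\%$ limit of $64$ meV that DESI obtains in $\Lambda$CDM without the oscillation prior~\cite{DESI}.

The phase $\delta$ is more sensitive.
By Eq.~(\ref{cosd}), a shift of $1^\circ$ in $\theta_{23}$ moves it by about $11^\circ$.
For $\epsilon_R=1/2$, its uncertainty is therefore some tens of degrees.
For $\epsilon_L=1/2$ and diagonal $K_R$, Eq.~(\ref{sharp}) gives $\Theta<0.13^\circ$, and $\delta$ is stable to about $2^\circ$.

\subsection{Comparison with the earlier $k_N=1$ model}

The $k_N=1$ Yukawa matrix displayed in Ref.~\cite{HKKO} has columns along $(a_0,b_0,a_1)$.
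For heavy $N$, Eqs.~(\ref{id1}) and (\ref{id2}) give
\begin{equation}
m\propto G'\begin{pmatrix}1&1&-1\\1&1&1\\-1&1&1\end{pmatrix}G',\qquad G'={\rm diag}(g_eE_4,\,g_\mu E_6,\,g_\tau Z).
\end{equation}
If $G'$ is singular, one flavor does not mix.
Otherwise, $m^{-1}$ has a vanishing diagonal and is real after rephasing.
Its eigenvalues $\pm1/m_i$ sum to zero, so that of the lightest state is opposite in sign to the other two.
The condition $(m^{-1})_{ee}=0$ then makes $|U_{ei}|^2$ of the lightest state a weighted mean of the other two values.
In the data it is the largest of the three for NH and the smallest for IH.
That matrix is thus excluded for heavy $N$ at every $\tau$, in line with the scan of Ref.~\cite{HKKO}.
The obstacle there is the lepton assignment, and $k_N$ need not be raised.

\section{Conclusions and discussions}\label{sec:con}

We have given a modular $A_4$ radiative seesaw model with $k_N=1$, five real neutrino parameters and a scalar DM candidate.
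Its mass matrix is known in closed form, and the modulus follows from $j(\tau)=1728\,m_{\mu\mu}m_{\tau\tau}/m_{\mu\tau}^2$.
The conditions $m_{ee}=m_{e\mu}=0$ hold for arbitrary lepton K\"ahler metrics, with errors bounded by Eqs.~(\ref{mee}) and (\ref{Theta}).
No realistic model with unconstrained metrics has a stronger set of stable relations.
The inverted hierarchy, or a light-neutrino signal in neutrinoless double beta decay, would rule out the model even with large kinetic corrections.

Not everything is stable.
The determination of $\tau$ assumes diagonal metrics, and a sharp value of $\delta$ needs small mixing among the right-handed leptons.
A visible $\Delta a_\mu$ requires $\ell=\mu$, which in general needs small kinetic mixing.
The case $\ell=\tau$ tolerates large mixing and predicts a negligible $\Delta a_\mu$.
A complete treatment of DM and of superpartner loops would need a model of the soft terms, which we have not specified.

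\section*{Appendix}

The weight-two triplet of level three is~\cite{Feruglio}
\begin{equation*}
(y_1,y_2,y_3)=\left(1+12{\rm q}+\cdots,\ -6{\rm q}^{1/3}(1+7{\rm q}+\cdots),\ -18{\rm q}^{2/3}(1+2{\rm q}+\cdots)\right),\qquad {\rm q}=e^{2\pi i\tau}.
\end{equation*}
It generates all forms of even weight and obeys $X\equiv y_2^2+2y_1y_3=0$.
The singlets in a product of two triplets are
\begin{gather*}
(uv)_1=u_1v_1+u_2v_3+u_3v_2,\qquad (uv)_{1'}=u_3v_3+u_1v_2+u_2v_1,\\
(uv)_{1''}=u_2v_2+u_1v_3+u_3v_1 .
\end{gather*}
The weight-four triplet and the singlets used in the text are~\cite{Feruglio,CLLMR}
\begin{gather*}
(z_1,z_2,z_3)=(y_1^2-y_2y_3,\ y_3^2-y_1y_2,\ y_2^2-y_1y_3),\\
E_4=y_1^2+2y_2y_3,\qquad Z=y_3^2+2y_1y_2=-12\eta_D^8,\qquad E_6=y_1^3+y_2^3+y_3^3-3y_1y_2y_3 .
\end{gather*}
Here $E_{4,6}$ are the Eisenstein series and $\eta_D$ is the Dedekind function, so $Z$ never vanishes. Also,
\begin{equation*}
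j=E_4^3/\eta_D^{24}={\rm q}^{-1}+744+196884\,{\rm q}+21493760\,{\rm q}^2+\cdots .
\end{equation*}

The first three relations of Eq.~(\ref{id1}) follow by direct multiplication. For example,
\begin{equation*}
{\cal M}(y_3,y_1,y_2)^T=(y_1y_3-y_2^2,\ y_1y_2-y_3^2,\ y_2y_3-y_1^2)^T=-b_2 .
\end{equation*}
The last relation follows by setting $X=0$ in the polynomial identities
\begin{equation*}
E_6y_1=E_4z_1+Zz_3+Xz_2,\quad E_6y_2=E_4z_2+Zz_1+Xz_3,\quad E_6y_3=E_4z_3+Zz_2+Xz_1 .
\end{equation*}
Eq.~(\ref{id2}) restates $(yy)_{1,1',1''}=(E_4,Z,X)$ and $(yz)_{1,1',1''}=(E_6,0,0)$.

Finally, we check that modular invariance leaves the metrics free, in line with Ref.~\cite{CRR}.
Let $\tau_0$ be inequivalent to $i$ and $e^{2\pi i/3}$, and let $-1\in SL(2,\mathbb Z)$ act on the three generations by a common sign.
A small disc around $\tau_0$ is disjoint from its images under all $\gamma\ne\pm1$.
Inside it, interpolate smoothly between the minimal metric near the boundary and any chosen positive matrix at $\tau_0$.
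Extend the result to the image discs by modular covariance, and keep the minimal metric elsewhere.
This gives a positive, modular-invariant kinetic term with the chosen value at $\tau_0$.

\end{document}
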